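\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}

\title{Testing Any Property of Multiple Distributions with Few Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Each of $s$ unknown distributions $p_1,\ldots,p_s$ provides $c$ samples, and we wish to test a property of their average. We determine how many i.i.d.\ samples from the average such data can replace, in all testing problems at once. For every fixed $c$ and every collection of sources, the answer is $\Theta(s/\max\{1,H\})$, where $H$ is the entrywise $\ell_{c+1}$-norm of the overlap matrix of the sources. We prove this in two parts. (1) Simulation: a subsampling rule that knows nothing about the sources outputs this many nearly i.i.d.\ samples, so any tester or estimator can be run on its output. (2) Lower bound: around every collection there is a testing problem that shows no method can do better. In particular, all i.i.d.\ sample complexities carry over when the sources are within $\chi^2$-divergence $O(s^{1-1/c})$, or within $\ell_1$-distance $O(s^{-1/(c+1)})$, of their average. Both thresholds are optimal.
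\end{abstract}

\section{Introduction}

Many datasets consist of a few records from each of a large number of people, places or devices. These sources differ from one another, and the object of interest is their average distribution. Almost all of distribution testing, however, is designed for i.i.d.\ samples. When can its algorithms be used on such data?

Aliakbarpour and Silwal~\cite{AS20} asked how agreement among the sources should be modeled so that testing remains possible. They proposed a \emph{structural condition}: on each domain element, all sources deviate from the hypothesis in the same direction. Under it they recovered the i.i.d.\ sample complexities of uniformity, identity and closeness testing, and they suggested that it gives the same power as the standard setting. Garg, Pabbaraju, Shiragur and Valiant~\cite{GPSV25} later tested identity and closeness with no agreement condition, using two or three samples per source. Both works need a separate analysis for each problem.

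In this work we treat all problems together, and we find a condition that is both necessary and sufficient. Given sources $p_1,\ldots,p_s$, each providing $c$ samples, let
\[
M_{ij}=\sum_x\frac{p_i(x)\,p_j(x)}{p_1(x)+\cdots+p_s(x)},
\qquad
H=\Big(\sum_{i,j}M_{ij}^{\,c+1}\Big)^{1/(c+1)} .
\]
The number $H$ is at most $1$ for identical sources, and it equals $s^{1/(c+1)}$ for sources with disjoint supports. Our main result, Theorem~\ref{thm:main}, says that for fixed $c$ the data are worth
\[
\Theta\big(s/\max\{1,H\}\big)
\]
i.i.d.\ samples from the average. This holds locally at every collection of sources, and the constants do not depend on the domain.

The algorithm is short. It permutes the $c$ samples of each source at random, discards those that moved, and keeps a random fraction of the rest. If $H=O(1)$, it outputs $\Omega(s)$ samples whose joint law is close to i.i.d. Optimal algorithms for closeness, independence, monotonicity, entropy or support size then apply unchanged. The requirement becomes much weaker as $c$ grows. With one sample per source, the $\chi^2$-divergence of each source from the average may be $O(1)$. With two samples it may be of order $\sqrt s$, and with three of order $s^{2/3}$. It never exceeds $s$.

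\subsection{Necessity of a hard limit on the samples}
If each source provides $\Poi(1)$ samples, the pooled data are distributed exactly as $\Poi(s)$ i.i.d.\ samples from the average, as noted in~\cite{GPSV25}. This is the access used for identity and closeness in~\cite{AS20}. It typically asks some source for about $\log s/\log\log s$ samples, which a dataset with two records per source cannot supply. We never take more than $c$ samples from a source. Truncating the Poisson counts at $c$ is harmless only while it rarely affects any source. For fixed $c$ that argument yields about $s^{c/(c+1)}$ samples. Our analysis goes beyond it by using the overlap between the sources to hide the missing samples.

\subsection{Comparison with other results}
On a domain of size $n$ and with distance parameter $\epsilon$, Garg et al.~\cite{GPSV25} test identity with $c=2$ and $s=O(\sqrt n/\epsilon^2+1/\epsilon^4)$, and closeness with $c=3$ and $s=O(n^{2/3}/\epsilon^{8/3})$. They also observe that i.i.d.\ testers work for $c=1$ if every source is within distance $\delta/s$ of the average, for a small constant $\delta$. They ask whether larger deviations can be tolerated, what happens for other testing and estimation problems, and how the picture depends on $c$. We show that for all problems to transfer with $c=1$, the tolerable distance is $\Theta(s^{-1/2})$, and we give the threshold for every $c$.

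For $c=1$, the simulation question is a finite de Finetti problem, going back to Stam~\cite{Sta78} and to Diaconis and Freedman~\cite{DF80}. The closest work is by Han and Niles-Weed~\cite{HN24,HN26}, from whom we take the matrix $M$; see also~\cite{LH25}. By~\cite[Corollary~1.5]{HN26}, one sample from each of $o(s/\sqrt{\operatorname{tr}M})$ random distinct sources is nearly i.i.d. For $c=1$ our theorem replaces $\sqrt{\operatorname{tr}M}$ by $H=\sqrt{\operatorname{tr}M^2}$, which is never larger and can be polynomially smaller. For example, let each source put mass $s^{-1/2}$ on a private element and the rest on a common one. Then the sample size rises from order $s^{3/4}$ to order $s$. We know of no earlier bound of this kind for $c\ge2$, or of an earlier converse that holds at every collection and against all testers.

\subsection{Other related work}
See~\cite{Can20} for a survey of distribution testing. Levi, Ron and Rubinfeld~\cite{LRR13} test collections of distributions with no limit on the samples per source. Roos~\cite{Roo17} gives multivariate Poisson approximations for sums with at most one point per summand.

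Our proofs use several known ideas. The number of fixed points of a random permutation has the same first moments as a Poisson variable (see, e.g.,~\cite{DS94}). Lemma~\ref{lem:parseval} is a multivariate form of the Charlier--Parseval identity used by Zacharovas and Hwang~\cite{ZH10}. Lemma~\ref{lem:gauss} is a standard type of consequence of Talagrand's transportation inequality~\cite{Tal96}; compare~\cite{BG99}. The lower bound starts from the familiar fact that $c$ out of $c+1$ random signs reveal nothing about their product.

\subsection{Organization}
Section~\ref{sec:prelim} contains the definitions and the formal results. Section~\ref{sec:sim} analyzes the simulator, and Section~\ref{sec:lb} proves the lower bound. Section~\ref{sec:agree} applies both to specific agreement conditions. Section~\ref{sec:est} treats distance and entropy estimation with arbitrary sources.

\section{Preliminaries}\label{sec:prelim}

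\subsection{Notation and Definitions}
A \emph{collection} $\bp=(p_1,\ldots,p_s)$ is a sequence of distributions over a finite domain, usually $[n]$. We write $P=\sum_ip_i$ and $\bar p=P/s$. Sums over the domain omit the elements with $P(x)=0$. Each source provides $c\ge1$ samples, labeled by their source, and all samples are independent. Throughout,
\[
d=c+1 .
\]
For a matrix $A$, the norm $\|A\|_d=(\sum_{i,j}|A_{ij}|^d)^{1/d}$ is entrywise. We write $\delta_x$ for a point mass, and $\chi^2(R\|Q)=\sum_tR(t)^2/Q(t)-1$. By the inequalities of Pinsker and Jensen,
\begin{equation}\label{eq:pinsker}
2\|R-Q\|_{TV}^2\le\KL(R\|Q)\le\log\big(1+\chi^2(R\|Q)\big).
\end{equation}

A \emph{testing problem} is a pair $(\cP_0,\cP_1)$ of disjoint sets of distributions over one domain. It is \emph{solvable with $m$ i.i.d.\ samples} if some algorithm, given $m$ samples from any $q\in\cP_b$, outputs $b$ with probability at least $9/10$.

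\begin{definition}[Effective sample size]
Let $\cF$ be a family of collections of $s$ sources. A \emph{$c$-sample tester on $\cF$} for $(\cP_0,\cP_1)$ receives $c$ samples from each source of an unknown $\bp\in\cF$. It must output $b$ with probability at least $2/3$ whenever $\bar p\in\cP_b$. We let $m_c(\cF)$ be the largest $m$ such that every problem solvable with $m$ i.i.d.\ samples has a $c$-sample tester on $\cF$.
\end{definition}

A family with one member is trivial, since the tester can store the answer. To measure the worth of a single collection we therefore use a neighborhood of it. We split each element into parts, and let each source divide its mass among them in an unknown but roughly even way.

\begin{definition}[Refinement]
A collection $\bp'$ over $[n]\times[k]$, for any $k\geq 1$, \emph{refines} $\bp$ if for all $i,x,y$,
\[
\sum_{y'\in[k]}p_i'(x,y')=p_i(x)
\qquad\text{and}\qquad
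\frac{p_i(x)}{2k}\le p'_i(x,y)\le\frac{3p_i(x)}{2k}.
\]
We write $m_c(\bp)$ for the effective sample size of the family of refinements of $\bp$.
\end{definition}

\subsection{The Overlap Condition}
\begin{definition}
The \emph{overlap matrix} of $\bp$ has entries $M_{ij}=\sum_xp_i(x)p_j(x)/P(x)$. The \emph{heterogeneity} of $\bp$ is $H=H_c(\bp)=\|M\|_d$. The \emph{overlap condition} is the requirement $H=O(1)$.
\end{definition}

To interpret $M$, draw a sample from source $i$ and guess its source by sampling from the posterior under a uniform prior. The guess is $j$ with probability $M_{ij}$. Thus $H$ is small when samples are hard to trace to their sources.

\begin{lemma}\label{lem:basic}
Let $B_{ix}=p_i(x)/\sqrt{P(x)}$. Then:
\begin{enumerate}
\item[(a)] $M=BB^\top$ is doubly stochastic, and $B$ has operator norm $1$.
\item[(b)] $H^d\le s\,(\max_{i,j}M_{ij})^c$ and $H^d\le\min\{n,s\}$.
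\item[(c)] $\|M^2\|_d\le H$.
\item[(d)] The overlap matrix $M'$ of any refinement satisfies $M'_{ij}\le3M_{ij}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $M$ is symmetric and nonnegative, and $\sum_jM_{ij}=\sum_xp_i(x)=1$. This gives (a) and the first bound in (b). The entries and the eigenvalues of $M$ lie in $[0,1]$, so $H^d\le\operatorname{tr}M^2\le\operatorname{rank}M\le\min\{n,s\}$. For (c), Jensen's inequality gives $((M^2)_{ij})^d\le\sum_kM_{ik}M_{kj}^d$, and we sum over $i$ and $j$. For (d), multiply the inequality $p_j'(x,y)/P'(x,y)\le3p_j(x)/P(x)$ by $p'_i(x,y)$ and sum over $x$ and $y$.
\end{proof}

\subsection{Our Contributions}

\subsubsection{The effective sample size of every collection}
\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $c\ge1$ and every collection $\bp$ of $s$ sources, with $H=H_c(\bp)$,
\[
\frac1C\cdot\frac{cs}{\max\{c,H\}}\;\le\;m_c(\bp)\;\le\;C\cdot\frac{cs}{\max\{1,H\}} .
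\]
In particular, $m_c(\bp)=\Theta(s/\max\{1,H\})$ for every fixed $c$.
\end{theorem}

So for fixed $c$, multiple sources have the full power of i.i.d.\ sampling exactly when the overlap condition holds. If $c$ is allowed to grow, the bounds still match up to an absolute constant when $H\ge c$. For smaller $H$ we leave a gap of at most $O(c)$.

The left inequality is achieved by an algorithm that does not know $\bp$, and it applies equally to estimation and learning. The right inequality holds even for testers that know $\bp$. It concerns the hardest problem of a given i.i.d.\ complexity. A particular problem can be easier, as~\cite{AS20,GPSV25} show for uniformity.

\subsubsection{Sharp thresholds for agreement conditions}
\begin{theorem}\label{thm:agree}
Fix $c$. Up to constants depending only on $c$, the following families of collections of $s$ sources have the stated effective sample sizes. In (b)--(d) the domain is unrestricted.
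\begin{enumerate}
\item[(a)] All collections over $[n]$, where $n\ge2d$: \quad $s/\min\{n,s\}^{1/(c+1)}$.
\item[(b)] Collections with $\chi^2(p_i\|\bar p)\le K$ for all $i$, where $5\le K\le s$: \quad $\min\{s,(s^2/K)^{c/(c+1)}\}$.
\item[(c)] Collections with $\|p_i-\bar p\|_1\le\eta$ for all $i$, where $0<\eta\le1$: \quad $\min\{s,s^{c/(c+1)}/\eta\}$.
\item[(d)] Collections satisfying the structural condition of~\cite{AS20} for the uniform distribution $q$, that is, for some set $S$ every $p_i$ is at least $q$ on $S$ and at most $q$ outside $S$: \quad $s^{c/(c+1)}$.
\end{enumerate}
\end{theorem}

By (b) and (c), only a constant factor is lost precisely when $K=O(s^{1-1/c})$ and $\eta=O(s^{-1/(c+1)})$, respectively. By (d), the power of the structural condition does not extend to all problems. In the worst case it is worth no more than having no assumption.

\subsubsection{Estimation with arbitrary sources}
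Overlap can sometimes be created by adding noise. This gives optimal algorithms that assume nothing about the sources.

\begin{theorem}\label{thm:dist}
Fix $\gamma>0$ and an integer $c>1+1/(2\gamma)$. Let $n$ be large and $\epsilon=n^{-\gamma}$. Some $s=O(n/(\epsilon^2\log n))$ has the following property. Given $c$ samples per source from two arbitrary collections $\bp,\mathbf q$ of $s$ sources over $[n]$, one can estimate $\|\bar p-\bar q\|_1$ within $\epsilon$ with probability at least $2/3$. This order of $s$ is optimal.
\end{theorem}

In the other direction, standard problems can lose all their sublinear savings when there is no overlap.

\begin{theorem}\label{thm:entropy}
For every $c$ there are $\epsilon_c>0$ and $s_0$ such that the following holds for $s_0\le s\le n/2$. No algorithm with $c$ samples from each of $s$ arbitrary sources over $[n]$ estimates the Shannon entropy of $\bar p$ within $\epsilon_c$ with probability $2/3$. The same holds for the R\'enyi entropy of order $c+1$.
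\end{theorem}

At fixed accuracy these two tasks take only $O(n/\log n)$ and $O(n^{c/(c+1)})$ i.i.d.\ samples~\cite{VV17,AOST17}. Thus R\'enyi entropy already exhibits the worst exponent $c/(c+1)$.

\section{Simulating I.I.D.\ Samples with Multiple Sources}\label{sec:sim}

Algorithm~\ref{alg:sim} describes our simulator. It decides which samples to keep without looking at them, so it reads only $\lambda s$ samples in expectation.

\begin{algorithm}[ht]
\DontPrintSemicolon
\SetKwInOut{Input}{Input}\SetKwInOut{Output}{Output}
\Input{a rate $\lambda\in(0,1]$, and samples $X_{i,1},\ldots,X_{i,c}$ from each $p_i$}
\Output{a sequence of domain elements}
\For{$i=1,\ldots,s$}{
Draw a uniformly random permutation $\pi_i$ of $[c]$.\;
For each $t$ with $\pi_i(t)=t$, keep $X_{i,t}$ independently with probability $\lambda$.\;}
Output the kept samples in uniformly random order.\;
\caption{\textsc{Fixed-Point-Sampler}}\label{alg:sim}
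\end{algorithm}

\begin{theorem}[Correctness of \textsc{Fixed-Point-Sampler}]\label{thm:sim}
There is an absolute constant $C_0\ge1$ with the following property. Let $0<\lambda\le1/C_0$, let $R$ be the law of the output, and let $Q$ be the law of $\Poi(\lambda s)$ i.i.d.\ samples from $\bar p$. Then
\[
\log\big(1+\chi^2(R\|Q)\big)\le\Big(\frac{C_0\lambda H}{d}\Big)^{d}.
\]
\end{theorem}

\begin{corollary}\label{cor:transfer}
If $s\ge4000\,C_0\,m\max\{1,H/c\}$, then $c$ samples per source can be converted into $m$ samples whose joint law is within total variation distance $1/20$ of $\bar p^{\otimes m}$. The conversion depends only on $s$, $c$ and $m$.
\end{corollary}
\begin{proof}
Run the sampler with $\lambda=100m/s$ and return its first $m$ outputs, padding arbitrarily if there are fewer. We have $\lambda\le1/C_0$ and $C_0\lambda H/d\le1/40$, so $\|R-Q\|_{TV}\le1/40$ by~\eqref{eq:pinsker}. Under $Q$, Chebyshev's inequality shows that padding has probability at most $100m/(99m)^2<1/40$.
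\end{proof}

\begin{remark}
Small error probabilities also transfer. In the setting of the corollary, Cauchy--Schwarz gives $R(E)\le\sqrt{2Q(E)}$ for every event $E$. By a Chernoff bound, padding has $Q$-probability at most $e^{-m}$. So an i.i.d.\ algorithm with failure probability $\delta$ fails on the simulated samples with probability at most $\sqrt{2(\delta+e^{-m})}$.
\end{remark}

\noindent\textbf{Overview of the proof:}\quad
The number of samples kept from a source agrees with $\Poi(\lambda)$ in its first $c$ moments. We write $1+\chi^2$ exactly as $\E\prod_i|\Psi(W_i)|^2$, where $W$ is a complex Gaussian vector with covariance $\lambda M$. The matched moments give $\Psi(w)=1+O(w^d)$. Near the origin $\log|\Psi|$ is harmonic, so its mean cancels, and its fluctuations are governed by $\sum_iW_i^d$. That sum has second moment $d!\,\lambda^dH^d$, which is how $H$ enters. To control the exponential moment, we replace $2\log|\Psi|$ by a smooth upper bound that keeps this cancellation, and apply a dimension-free Gaussian inequality.

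We identify $\mathbb C$ with $\mathbb R^2$, so the gradient of a real function on $\mathbb C^n$ is a vector in $\mathbb C^n$.

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $T_x$ be the number of times $x$ appears. Under both $R$ and $Q$, the sequence is uniformly ordered given $T$. We may therefore regard $R$ and $Q$ as laws of $T$. Under $Q$, the $T_x$ are independent Poisson variables with means $\Lambda_x=\lambda P(x)$.

Let $N_i$ be the number of samples kept from source $i$. Any $k\le c$ given positions are all kept with probability $\lambda^k(c-k)!/c!$. Hence $\E\binom{N_i}{k}=\lambda^k/k!$ for $k\le c$, and
\[
\E(1+z)^{N_i}=e_c(\lambda z),\qquad\text{where}\quad e_c(w)=\sum_{k=0}^c\frac{w^k}{k!}.
\]
Given $N_i$, the kept samples are i.i.d.\ from $p_i$. So the generating function $G(\zeta)=\E_R\prod_x\zeta_x^{T_x}$ satisfies
\begin{equation}\label{eq:pgf}
G(\mathbf 1+h)=\prod_{i=1}^se_c\Big(\lambda\sum_xp_i(x)h_x\Big).
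\end{equation}
The next lemma, proved in Section~\ref{sec:parseval}, expresses the divergence through $G$.

\begin{lemma}\label{lem:parseval}
Let $g$ be a complex vector whose real and imaginary parts are independent standard Gaussians, and put $h_x=g_x/\sqrt{2\Lambda_x}$. Then
\[
1+\chi^2(R\|Q)=\E\,\big|G(\mathbf 1+h)\,e^{-\sum_x\Lambda_xh_x}\big|^2 .
\]
\end{lemma}

Set $W_i=\lambda\sum_xp_i(x)h_x$. Then $W=\sqrt{\lambda/2}\,Bg$ and $\sum_iW_i=\sum_x\Lambda_xh_x$. By~\eqref{eq:pgf},
\begin{equation}\label{eq:product}
1+\chi^2(R\|Q)=\E\prod_{i=1}^s|\Psi(W_i)|^2,\qquad\text{where}\quad\Psi(w)=e^{-w}e_c(w).
\end{equation}
The Gaussian vector $W$ has $\E[W_iW_j]=0$ and $\E[W_i\overline{W_j}]=\lambda M_{ij}$. Wick's formula gives
\begin{equation}\label{eq:wick}
\E\big[W_i^k\,\overline{W_j}^{\,k}\big]=k!\,(\lambda M_{ij})^k .
\end{equation}
We need two more lemmas, proved in Sections~\ref{sec:major} and~\ref{sec:gauss}.

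\begin{lemma}\label{lem:major}
There is an absolute constant $L\ge1$ such that, for every $c\ge1$, some smooth $u:\mathbb C\to\mathbb R$ has the following properties.
\begin{enumerate}
\item[(a)] $|\Psi|^2\le e^{u}$ everywhere.
\item[(b)] The gradient and the Hessian of $u$ have norm at most $L$ everywhere.
\item[(c)] $|\nabla u(w)+2\overline w^{\,c}/c!|\le(L|w|)^d/d!$ for all $w$.
\item[(d)] The average of $u$ over any circle $|w|=r$ is at most $(Lr)^{2d}/(d!)^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:gauss}
Let $g$ be a standard Gaussian vector in a Euclidean space. If $f$ is smooth and Lipschitz and $\nabla^2f\preceq\frac12I$, then
$\log\E e^{f(g)}\le\E f(g)+\E\|\nabla f(g)\|_2^2$.
\end{lemma}

Take $C_0=4eL^2$ and $f(g)=\sum_iu(W_i)$. This function is smooth and Lipschitz. Since $B$ has operator norm $1$, the Hessian of $f$ has norm at most $L\lambda/2\le1/2$. By~\eqref{eq:product}, Lemma~\ref{lem:major}(a) and Lemma~\ref{lem:gauss},
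\begin{equation}\label{eq:two}
\log\big(1+\chi^2(R\|Q)\big)\le\E f+\E\|\nabla f\|_2^2 .
\end{equation}
We bound both terms by multiples of $\Delta=\lambda^dH^d/d!$.

\medskip\noindent\textbf{First term:}\quad
Each $W_i$ has a rotation-invariant law. By Lemma~\ref{lem:major}(d) and~\eqref{eq:wick},
\begin{equation}\label{eq:diag}
\E f\le\sum_i\frac{\E(L|W_i|)^{2d}}{(d!)^2}=\frac{L^{2d}\lambda^d}{d!}\sum_iM_{ii}^d\le L^{2d}\Delta .
\end{equation}

\noindent\textbf{Second term:}\quad
Write $\nabla u(W_i)=-2a_i+r_i$ with $a_i=\overline{W_i}^{\,c}/c!$. The chain rule gives $\nabla f=\sqrt{\lambda/2}\,B^\top(-2a+r)$, so
\[
\|\nabla f\|_2^2\le4\lambda\|B^\top a\|_2^2+\lambda\|r\|_2^2 .
\]
By Lemma~\ref{lem:major}(c), $\E\|r\|_2^2$ is at most the sum in~\eqref{eq:diag}, and hence at most $L^{2d}\Delta$. By~\eqref{eq:wick},
\[
\lambda\,\E\|B^\top a\|_2^2=\lambda\sum_{i,j}M_{ij}\,\E[a_i\overline{a_j}]
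=\lambda\sum_{i,j}M_{ij}\frac{(\lambda M_{ij})^c}{c!}=d\,\Delta .
\]

\noindent\textbf{Combining the bounds:}\quad
The right side of~\eqref{eq:two} is at most $(2L^{2d}+4d)\Delta$. This is at most $(4L^2)^d\Delta$, because $2+4d\le4^d$ for $d\ge2$. The theorem follows from $d!\ge(d/e)^d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:parseval}}\label{sec:parseval}
\begin{proof}
The variable $h_x$ has density $(\Lambda_x/\pi)e^{-\Lambda_x|h_x|^2}$ on $\mathbb C$, and
\[
e^{-\Lambda_x|h_x|^2}\,|e^{-\Lambda_xh_x}|^2=e^{\Lambda_x}e^{-\Lambda_x|1+h_x|^2}.
\]
Translating each variable by $1$ shows that the expectation in the lemma equals $e^{\sum_x\Lambda_x}\E|G(h)|^2$. Now $G(h)=\sum_tR(t)\prod_xh_x^{t_x}$ is a polynomial. Distinct monomials in $h$ are orthogonal by rotation invariance, and $\E|h_x|^{2k}=k!/\Lambda_x^k$. Therefore
\[
e^{\sum_x\Lambda_x}\E|G(h)|^2=\sum_tR(t)^2\prod_x\frac{e^{\Lambda_x}t_x!}{\Lambda_x^{t_x}}=\sum_t\frac{R(t)^2}{Q(t)}.\qedhere
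\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:major}}\label{sec:major}
\begin{proof}
Let $\rho=d/8\ge1/4$. We have $\Psi(0)=1$ and $\Psi'(w)=-e^{-w}w^c/c!$. So for $|w|\le\rho$,
\[
|\Psi(w)-1|\le\frac{e^{\rho}\rho^d}{d!}\le\Big(\frac{e^{9/8}}{8}\Big)^d<\frac12 .
\]
On this disc the principal logarithm $\ell=\log\Psi$ is holomorphic, with $\ell(0)=0$ and $|\ell|\le1$. Fix a smooth radial function $\omega:\mathbb C\to[0,1]$, independent of $c$, that equals $1$ for $|z|\le1/4$ and $0$ for $|z|\ge1/2$. Define
\[
u(w)=2\,\omega(w/\rho)\operatorname{Re}\ell(w)+4\big(1-\omega(w/\rho)\big)|w|,
\]
where the first summand is zero for $|w|\ge\rho/2$.

(a) Since $|\Psi(w)|\le e^{2|w|}$, we have $2\log|\Psi(w)|\le4|w|$. Also $2\operatorname{Re}\ell=2\log|\Psi|$ on the disc. Thus $u$ is a convex combination of upper bounds for $2\log|\Psi|$.

(b) The function $\ell(\rho z)$ is bounded by $1$ on the unit disc. By Cauchy's estimates, its first two derivatives are bounded by absolute constants on $|z|\le1/2$. So the first summand of $u$ has gradient $O(1/\rho)$ and Hessian $O(1/\rho^2)$. The second summand is $\rho\,v(w/\rho)$, where $v(z)=4(1-\omega(z))|z|$ is a fixed smooth function with bounded first and second derivatives. It has gradient $O(1)$ and Hessian $O(1/\rho)$. As $\rho\ge1/4$, the gradient and Hessian of $u$ are bounded by an absolute constant $L_0$.

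(c) If $|w|<\rho/4$, then $u=2\operatorname{Re}\ell$ near $w$. Hence $\nabla u(w)=2\overline{\ell'(w)}$, where
\[
\ell'(w)=-\frac{w^c}{c!}\,\kappa(w),\qquad\kappa(w)=\frac{e^{-w}}{\Psi(w)} .
\]
We have $\kappa(0)=1$, and $|\kappa-1|\le3e^\rho$ on the disc of radius $\rho$. The Schwarz lemma gives $|\kappa(w)-1|\le3e^\rho|w|/\rho$. So the left side of (c) is at most $48e^{d/8}|w|^d/d!$.

If $|w|\ge\rho/4=d/32$, then $1\le(32|w|/d)^d\le(32|w|)^d/d!$ and $|w|^c/c!\le32|w|^d/d!$. So the left side of (c) is at most $(32^dL_0+64)|w|^d/d!$. Both bounds have the required form for a large absolute constant $L$.

(d) The first summand of $u$ averages to zero on every circle about the origin, because $\omega$ is radial and $\operatorname{Re}\ell$ is harmonic with $\ell(0)=0$. The second summand vanishes if $r\le d/32$. Otherwise put $y=32r/d\ge1$. The second summand is then at most
\[
4r=\frac{dy}{8}\le(2y)^{2d}\le\frac{(64r)^{2d}}{(d!)^2}.\qedhere
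\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:gauss}}\label{sec:gauss}
\begin{proof}
Let $\mu_0$ be the law of $g$, and let $\mu$ have density $e^f/\E e^{f(g)}$ with respect to $\mu_0$. Talagrand's inequality~\cite{Tal96} states that $Y\sim\mu$ and $g\sim\mu_0$ can be coupled so that $\E\|Y-g\|_2^2\le2\KL(\mu\|\mu_0)$. Using this and then Taylor's theorem,
\begin{align*}
\log\E e^{f(g)}=\E f(Y)-\KL(\mu\|\mu_0)
&\le\E\big[f(Y)-\tfrac12\|Y-g\|_2^2\big]\\
&\le\E\big[f(g)+\langle\nabla f(g),Y-g\rangle-\tfrac14\|Y-g\|_2^2\big].
\end{align*}
Finally, $\langle a,b\rangle-\frac14\|b\|_2^2\le\|a\|_2^2$ for all vectors $a$ and $b$.
\end{proof}

\section{A Lower Bound for Testing with Multiple Sources}\label{sec:lb}

We next show that no tester, however it is adapted to the problem, improves on the simulator for all problems.

\begin{theorem}\label{thm:lb}
For every $c\ge1$ and every collection $\bp$, some testing problem over $[n]\times[2d]$ is solvable with $O(cs/\max\{1,H\})$ i.i.d.\ samples but has no $c$-sample tester on the refinements of $\bp$ over that domain. The implied constant is absolute.
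\end{theorem}

\noindent\textbf{Overview of the proof:}\quad
We hide $d$ signs in each source, and each sample carries a noisy copy of one of them. The signs are either unconstrained or have product $1$ in every source. With $c=d-1$ samples per source the two cases look identical. An i.i.d.\ tester does not see where its samples came from, but it can share each sample among the sources according to the posterior and multiply the resulting estimates of the $d$ signs. The signal in this statistic is exactly $H^d$.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Write the elements of the new domain as $(x,t,\sigma)\in[n]\times[d]\times\{\pm1\}$.

\medskip\noindent\textbf{Case 1: $H<200$.}\quad
Let $\theta=1/(10\sqrt{cs})$. For $b\in\{0,1\}$, consider the refinement with sources $p_i(x)(1+b\theta\sigma)/(2d)$, and let $\cP_b$ consist of its average. The empirical mean of $\sigma$ solves this problem with $O(1/\theta^2)=O(cs)$ i.i.d.\ samples. The two laws of the data of a $c$-sample tester have KL divergence at most $cs\theta^2=1/100$. Their total variation distance is thus less than $1/3$, so no such tester exists.

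\medskip\noindent\textbf{Case 2: $H\ge200$.}\quad
For $\xi\in\{\pm1\}^{s\times d}$, define the refinement
\[
p_i^\xi(x,t,\sigma)=p_i(x)\,\frac{1+\sigma\xi_{it}/2}{2d},
\]
and let $\bar p^{\,\xi}$ be its average. Under \emph{prior $0$}, the matrix $\xi$ is uniform. Under \emph{prior $1$}, its rows are independent and uniform subject to $\prod_t\xi_{it}=1$. Under both priors, any $d-1$ entries of a row are independent uniform signs.

The pair $(x,t)$ in a sample is independent of $\xi$. Given these pairs, the $c$ samples of source $i$ depend on at most $d-1$ entries of row $i$. Hence \emph{the data of a $c$-sample tester have the same law under both priors}.

Now put $\beta=H/200\ge1$ and $\nu=4d/\beta$. Draw $\Poi(\nu s)$ i.i.d.\ samples from $\bar p^{\,\xi}$, and let $T(x,t,\sigma)$ be their counts. Define
\[
V_{it}=\frac{2d}{\nu}\sum_x\frac{p_i(x)}{P(x)}\big(T(x,t,1)-T(x,t,-1)\big),
\qquad
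Z=\sum_{i=1}^s\prod_{t=1}^dV_{it}.
\]
Let $\E_b$ and $\Var_b$ refer to both the samples and the choice of $\xi$ from prior $b$. The following lemma is proved in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:moments}
We have $\E_0Z=0$ and $\E_1Z=H^d$. For both priors, $\Var_bZ\le2(1+\beta)^dH^d$.
\end{lemma}

Consider the test that outputs $1$ exactly when $Z\ge H^d/2$. By Chebyshev's inequality, its error under either prior is at most $8((1+\beta)/H)^d\le8\cdot10^{-4}$. Since $H\le s$, we have $\nu s=800ds/H\ge1600$. We run the test with a fixed budget of $m=\lceil2\nu s\rceil=O(cs/H)$ samples, answering arbitrarily if the Poisson variable exceeds $m$. This happens with probability at most $1/(\nu s)$, so the total error is below $1/500$.

Let $\cP_b$ be the set of distributions on which this $m$-sample test outputs $b$ with probability at least $9/10$. The two sets are disjoint, and the problem is solvable with $m$ i.i.d.\ samples by definition. By Markov's inequality, $\bar p^{\,\xi}\in\cP_b$ with probability at least $49/50$ under prior $b$. A $c$-sample tester would therefore output $b$ under prior $b$ with probability at least $\frac{49}{50}\cdot\frac23>\frac12$, for both values of $b$. This is impossible, since its data have the same law under the two priors.
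\end{proof}

\subsection{Proof of Lemma~\ref{lem:moments}}\label{sec:moments}
\begin{proof}
Given $\xi$, the counts are independent Poisson variables. The difference $T(x,t,1)-T(x,t,-1)$ has mean $\frac{\nu}{2d}\sum_jp_j(x)\xi_{jt}$ and variance $\nu P(x)/d$. So the $d$ columns of $V$ are conditionally independent. Each has covariance matrix $\beta M$, and $V_{it}$ has mean $\mu_{it}=\sum_jM_{ij}\xi_{jt}$. It follows that
\begin{equation}\label{eq:cond}
F(\xi):=\E[Z\mid\xi]=\sum_i\prod_t\mu_{it},
\qquad
\E[Z^2\mid\xi]=\sum_{i,j}\prod_t(\mu_{it}\mu_{jt}+\beta M_{ij}).
\end{equation}

Under prior $0$ the columns of $\xi$ are independent, $\E_0\mu_{it}=0$, and $\E_0[\mu_{it}\mu_{jt}]=(M^2)_{ij}$. Thus $\E_0Z=0$, and by Lemma~\ref{lem:basic}(c),
\[
\Var_0Z=\|M^2+\beta M\|_d^d\le(1+\beta)^dH^d .
\]

We compare the priors using $\Var_bZ=\E_b\Var[Z\mid\xi]+\Var_bF$. Expand the product in the second formula of~\eqref{eq:cond} and subtract $F^2$. Every remaining term depends on at most $d-1$ columns of $\xi$. So $\E_b\Var[Z\mid\xi]$ does not depend on $b$. It remains to show that $\E_1F=H^d$ and $\Var_1F\le2\Var_0F$.

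Write
\[
F=\sum_{k\in[s]^d}\alpha_k\,\xi^k,\qquad\text{where}\quad
\xi^k=\prod_t\xi_{k_tt},\quad\alpha_k=\sum_i\prod_tM_{ik_t}.
\]
Under prior $0$ the $\xi^k$ are orthonormal with mean zero, so $\Var_0F=\sum_k\alpha_k^2$. Under prior $1$, a product of distinct entries of $\xi$ is identically $1$ if it uses all or none of each row, and has mean zero otherwise. Hence $\xi^k=1$ if $k$ is a constant tuple, and $\E_1\xi^k=0$ if it is not. This gives $\E_1F=\sum_{i,j}M_{ij}^d=H^d$.

Let $k\ne k'$ be nonconstant tuples with $\E_1[\xi^k\xi^{k'}]\ne0$. Choose $t$ with $k_t\ne k'_t$, and call these two indices $j$ and $j'$. After squares are canceled, the product $\xi^k\xi^{k'}$ uses an entry of row $j$ and an entry of row $j'$. It must then use all of both rows. So $\{k_r,k'_r\}=\{j,j'\}$ for every $r\in[d]$. Thus $k$ takes exactly two values, and $k'$ is obtained by exchanging them. Each nonconstant $k$ therefore has at most one such partner $k'$. Since $2\alpha_k\alpha_{k'}\le\alpha_k^2+\alpha_{k'}^2$, we get $\Var_1F\le2\sum_k\alpha_k^2$.
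\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
The right inequality is Theorem~\ref{thm:lb}. By Lemma~\ref{lem:basic}(d), every refinement has heterogeneity at most $3H$. Running an i.i.d.\ tester on the samples from Corollary~\ref{cor:transfer} gives error at most $1/10+1/20<1/3$. Hence
\[
m_c(\bp)\ge\Big\lfloor\frac{s}{12000\,C_0\max\{1,H/c\}}\Big\rfloor .
\]
Also $m_c(\bp)\ge1$, because a sample from a random source has law $\bar p$. Together these give the left inequality.
\end{proof}

\section{Agreement Conditions for Multiple Sources}\label{sec:agree}

\begin{proof}[Proof of Theorem~\ref{thm:agree}]
Constants in this proof may depend on $c$. As above, if all members of $\cF$ have heterogeneity at most $H^*$, then Corollary~\ref{cor:transfer} gives $m_c(\cF)=\Omega(s/\max\{1,H^*\})$. For each family we find such an $H^*$, and then obtain a matching hard problem from Theorem~\ref{thm:lb}.

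\medskip\noindent\textbf{(a) No condition.}\quad
Lemma~\ref{lem:basic}(b) gives $H^d\le\min\{n,s\}$. Conversely, let $r=\min\{\lfloor n/(2d)\rfloor,s\}$ and $p_i=\delta_{\min\{i,r\}}$ over $[r]$. Then $M_{ii}=1$ for $i<r$, so $\max\{1,H\}^d\ge r/2$. The hard problem for this collection uses $2dr\le n$ elements.

\medskip\noindent\textbf{(b) Bounded $\chi^2$-divergence.}\quad
We have $sM_{ii}=1+\chi^2(p_i\|\bar p)$. Since $M$ is positive semidefinite, all its entries are at most $(K+1)/s$. Lemma~\ref{lem:basic}(b) gives $H^d=O(K^c/s^{c-1})$, which yields the stated sample size.

Conversely, split the sources into $r=\lfloor(K+1)/6\rfloor$ groups with sizes between $s/(2r)$ and $2s/r$. Let each source be the point mass on the index of its group. A group of size $a$ contributes an $a\times a$ block of $M$ with entries $1/a$. Therefore $H^d\ge r(2s/r)^{1-c}=\Omega(K^c/s^{c-1})$. By Lemma~\ref{lem:basic}(d), every refinement has $sM'_{ii}\le6r\le K+1$, so it belongs to the family.

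\medskip\noindent\textbf{(c) Bounded $\ell_1$-distance.}\quad
Write $M_{ij}=1/s+D_{ij}$, where
\[
D_{ij}=\sum_x\frac{(p_i(x)-\bar p(x))(p_j(x)-\bar p(x))}{P(x)} .
\]
We have $|p_j(x)-\bar p(x)|\le P(x)$ and $\sum_j|p_j(x)-\bar p(x)|\le2P(x)$. Hence $|D_{ij}|\le\eta$ and $\sum_j|D_{ij}|\le2\eta$, so $\|D\|_d^d\le2s\eta^d$. The matrix with all entries $1/s$ has norm $s^{2/d-1}\le1$. Thus $H\le1+\eta(2s)^{1/d}$, as required.

Conversely, Case~1 in the proof of Theorem~\ref{thm:lb}, applied to identical sources, uses only collections of identical sources. It shows $m_c(\cF)=O(s)$. Next take the hard problem for $p_i=\delta_i$, which is solvable with $m=O(s^{c/d})$ i.i.d.\ samples. Replace every source and every member $q$ of $\cP_0\cup\cP_1$ using the map $q\mapsto\frac\eta2q+(1-\frac\eta2)\delta_\bot$, where $\bot$ is a new element. The new collections lie in the family. Their samples can be generated from samples of the old ones, so there is still no $c$-sample tester. Among $O(m/\eta)$ i.i.d.\ samples, at least $3m$ differ from $\bot$ with probability at least $0.99$. A majority of three runs of the old test then solves the new problem.

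\medskip\noindent\textbf{(d) The structural condition.}\quad
The bound $H^d\le s$ always holds. Conversely, let $n=4s$, and let $p_i$ be the equal mixture of $\delta_i$ and the uniform distribution on $[s]$. In any refinement over $[n]\times[k]$, every source gives mass at least $1/(4sk)=1/(nk)$ to each element of $[s]\times[k]$, and no mass to the rest. So all refinements satisfy the structural condition. Here $P(x)=1$ on $[s]$ and $M_{ii}\ge1/4$, so $H\ge s^{1/d}/4$.
\end{proof}

\section{Estimation with Arbitrary Sources}\label{sec:est}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
We use the following result of Jiao, Han and Weissman~\cite{JHW18}. Suppose $m=\Omega(n/\log n)$ and $\log m=O(\log n)$. Given $m$ i.i.d.\ samples from each of two unknown distributions over $[n]$, the minimax mean squared error for their $\ell_1$-distance is $\Theta(n/(m\log n))$. In particular, some $m=\Theta(n/(\epsilon^2\log n))$ gives accuracy $\epsilon/2$ with probability $9/10$.

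Replace each sample, independently with probability $1/2$, by a uniform element of $[n]$. This halves the distance between the two averages. In each new collection $P(x)\ge s/(2n)$ for all $x$, so $M_{ij}\le2n/s$. By Lemma~\ref{lem:basic}(b), $H^d\le2^cn^c/s^{c-1}$.

Take $s=\lceil8000\,C_0m\rceil=\Theta(n^{1+2\gamma}/\log n)$. Since $2\gamma>1/(c-1)$, we have $s\ge n^{c/(c-1)}$ for large $n$, and so $H\le2$. Apply Corollary~\ref{cor:transfer} to both collections, run the i.i.d.\ estimator, and double its output. The failure probability is at most $1/10+2/20$. Optimality follows from the i.i.d.\ lower bound of~\cite{JHW18}, since the sources within each collection may be identical and $c$ is fixed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Draw $\xi$ from one of the two priors of Section~\ref{sec:lb}, and let $w_i$ be the fraction of $+1$ entries in row $i$. Let $p_i$ put mass $w_i$ on $i$ and spread the rest uniformly over $\{s+1,\ldots,2s\}$. A sample from $p_i$ can be generated by reading one random entry of row $i$. So $c$ samples per source have the same law under both priors.

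Let $\bar w=\frac1s\sum_iw_i$. For a function $\varphi$ on $[0,1]$, put $\Phi=\frac1s\sum_i\varphi(w_i)+\varphi(1-\bar w)$. For $\varphi(w)=w\log(1/w)$, the Shannon entropy of $\bar p$ is $\log s+\Phi$. For $\varphi(w)=w^d$, its R\'enyi entropy of order $d$ is $\log s-\frac1c\log\Phi$.

By the law of large numbers, under prior $b$ the value $\Phi$ tends in probability to $\E_b\varphi(w_1)+\varphi(1/2)>0$ as $s\to\infty$. On a single row, prior $1$ has density $1+\prod_t\xi_{1t}$ with respect to prior $0$. So the two limits differ by
\[
2^{-d}\sum_{k=0}^d(-1)^{d-k}\binom dk\varphi(k/d)=(2d)^{-d}\varphi^{(d)}(z)
\]
for some $z\in(0,1)$, by the mean value theorem for finite differences. For both choices of $\varphi$, the derivative $\varphi^{(d)}$ has no zero in $(0,1)$.

Thus each entropy, minus $\log s$, has different limits under the two priors, and these limits depend only on $c$. Let $\epsilon_c$ be one third of the smaller of the two gaps. For large $s$, an estimator as in the statement would identify each prior with probability greater than $1/2$. This contradicts the equality of the two laws of the data.
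\end{proof}

\end{document}
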